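\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eco}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bfseries Monodromy of Walrasian Equilibrium Prices:\\
A Three-Consumer Construction in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

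\begin{document}
\maketitle

\begin{abstract}
A redistribution of endowments that ends where it began can carry one regular Walrasian
equilibrium into another. Loi and Matta proved this for every number of commodities
$L\ge3$, using a parametric version of Mantel's realization method together with Debreu's
realization theorem. We give a short, self-contained proof of their main theorem by writing
down the economies. Three consumers with fixed preferences suffice for every $L\ge3$, and
four consumers with fixed endowments and one varying preference generate the same aggregate
excess demand. In both families the equilibria are the critical points of one quartic
polynomial. There are exactly three, with indices $+1,+1,-1$, and one circuit exchanges the
first two. Since the whole equilibrium set is known, and since preferences can be taken
smooth, the construction also answers two questions left open by Loi and Matta.
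\end{abstract}

\section{Introduction}\label{sec:intro}

Each regular equilibrium of an exchange economy can be tracked while endowments are
gradually redistributed. If the redistribution eventually restores the initial endowments,
is the tracked equilibrium restored as well? Loi and Matta \cite{lm26} have shown that it
may not be, and they call the resulting permutation of equilibrium prices \emph{real
monodromy}. This paper gives a direct proof of their result.

Their main theorem \cite[Theorem~8.1]{lm26} provides, for every number of commodities
$L\ge3$, two loops of economies with the same aggregate excess demand. One has at most
$2L+2$ consumers and moves only three endowments. The other has at most $2L$ consumers and
moves only one preference. A certain compact price region contains three regular equilibria,
two of which are exchanged by each loop. The proof decomposes a formal excess-demand field
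into potentials, cuts these off, and adds them to a Cobb--Douglas benchmark. Utilities are
recovered by inverting a gradient map globally and are then extended to the boundary. The
benchmark leaves a residual excess demand, which is cancelled by $L$ further consumers
obtained from Debreu's realization theorem.

We prove the same theorem with three consumers in the first loop and four in the second,
whatever the value of $L$. The proof consists of one duality lemma, the critical points of
one polynomial, and two short sums. It uses no realization theorem, cutoff, or inversion,
and it treats all $L\ge3$ at once.

Two choices make this possible. The first is to perturb the Leontief utility $\min_jx_j$. If
all consumers have this utility and there is one unit of each good, markets clear at
\emph{every} price, so the benchmark leaves no residual. When each consumer's cost of living
is perturbed, aggregate excess demand is given by the wealth-weighted average of the
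gradients of the perturbations. The second choice is to obtain the exchange of equilibria
from a \emph{rotating double well}. A symmetric double well is unchanged by a half-turn,
although its two minima trade places. The rotating part of its gradient is linear in prices,
and so is wealth. It can therefore be produced by moving endowments alone.

The ingredients have well-known sources. The problem, the definitions, and the statement are
those of \cite{lm26}. Our polynomial is closely related to the planar model of that paper
(Remark~\ref{rem:planar}), which also uses three homothetic consumers to carry a
two-dimensional parameter. Building excess demand from perturbed homothetic price indices is
Mantel's idea \cite{mantel74,mantel76}, within the program of Sonnenschein
\cite{sonnenschein72} and Debreu \cite{debreu74}. Lemma~\ref{lem:demand} is the classical
duality between cost and utility \cite{shephard70}, for which we include a proof. The
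aggregation of homothetic consumers goes back to Eisenberg \cite{eisenberg61}; its
expression as an average of logarithmic expenditure functions is developed by Sandomirskiy
and Ushchev \cite{su24}. The reversal of a real eigenvector along a loop of symmetric
matrices is familiar from Herzberg and Longuet-Higgins \cite{hlh63}. What we add is the
explicit pair of economies and the short argument they permit.

The explicit form also yields more than the original statement. Loi and Matta ask whether
the complete equilibrium set can be controlled along such a loop, and whether the natural
projection of the equilibrium manifold can have nontrivial monodromy over the regular
economies \cite[Remark~8.6]{lm26}. Both answers are affirmative. We do not revisit their
results on structural stability, two-good economies, or prescribed prices.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:formal} introduces the
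double well, Section~\ref{sec:consumers} turns price indices into consumers, and
Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:smooth}, which
that proof does not use, makes the preferences smooth and shows that two smooth consumers
are not enough. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

This section recalls the setting of \cite{lm26} and sets up notation on the price simplex.
Throughout, $L\ge3$, $\one=(1,\ldots,1)\in\R^L$, the unit vectors are $\e_1,\ldots,\e_L$,
and $S^1=\R/2\pi\Z$.

\begin{definition}[Exchange economy]\label{def:economy}
An \emph{exchange economy} has finitely many consumers. Each has an endowment in $\R^L_+$
and a complete, transitive, continuous, monotone, and convex preference on $\R^L_+$, and the
endowments have a strictly positive sum. A family of economies is \emph{continuous} if its
endowments vary continuously and its preferences have utility representations that vary
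continuously, uniformly on compact sets of bundles.
\end{definition}

Monotonicity means that $x'$ is weakly preferred to $x$ when $x'\ge x$, and strictly
preferred when $x'\gg x$. An \emph{equilibrium price} is a vector $p\gg0$, taken up to
scale, at which the aggregate excess demand $Z$ vanishes. In the relative prices
$r_j=p_j/p_L$, $j<L$, the \emph{reduced system} is
\[
F(r)=\bigl(Z_1(r,1),\ldots,Z_{L-1}(r,1)\bigr).
\]
An equilibrium is \emph{regular} if $DF$ is invertible there, and its \emph{index} is
$\sgn\det(-DF)$. The coordinates in \cite{lm26} are $r_j-1$, which give the same notions.

\begin{definition}[Restricted covering and real monodromy]\label{def:monodromy}
Consider a family of reduced systems $F_\theta$, $\theta\in S^1$, with $F_\theta$ and
$DF_\theta$ jointly continuous, and a compact region $K$ of relative prices. Suppose that
each $F_\theta$ has zeros in $K$, all regular and none on $\partial K$. The projection of
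$\{(r,\theta)\in K\times S^1:F_\theta(r)=0\}$ onto $S^1$ is then a finite covering, called
the \emph{restricted covering}. Its \emph{real monodromy} is the permutation of the initial
fibre obtained by following each zero from $\theta=0$ to $\theta=2\pi$.
\end{definition}

Computations are easiest on the simplex $\Delta=\{p\in\R^L_+:\one\cdot p=1\}$, whose
relative interior we denote by $\Delta^\circ$. Put
\[
H=\{v\in\R^L:\one\cdot v=0\},\qquad \rho=\frac1L,\qquad y=p-\rho\one\in H .
\]
We use $p$ and $y$ interchangeably as coordinates on $\Delta$; note that
$|y|^2=|p|^2-\rho<1$. Gradients and Hessians of functions of prices are taken along $H$. For
$p\in\Delta$ and $v\in H$, define $T_pv=v-(p\cdot v)\one$. Then $T_pv=0$ only if $v=0$, and
\begin{equation}\label{eq:T}
q\cdot T_pv=(q-p)\cdot v\qquad(q\in\Delta).
\end{equation}

\section{A formal model: the rotating double well}\label{sec:formal}

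We first describe the excess demand that the two families will generate. The rotation takes
place in the plane of vectors of $H$ that involve only the first three goods. This plane has
the orthonormal basis
\[
b_1=\frac{\e_1-\e_2}{\sqrt2},\qquad b_2=\frac{\e_1+\e_2-2\e_3}{\sqrt6},
\]
which we rotate at half speed:
\[
n_\theta=b_1\cos\tfrac\theta2+b_2\sin\tfrac\theta2,\qquad
d_\theta=-b_1\sin\tfrac\theta2+b_2\cos\tfrac\theta2 .
\]
Both vectors change sign when $\theta$ increases by $2\pi$. Define
\begin{equation}\label{eq:W}
V(y)=\tfrac14\bigl(\rho^2+|y|^2\bigr)^2,\qquad
W_\theta(y)=V(y)-\rho^2(n_\theta\cdot y)^2 ,
\end{equation}
and, with $\varepsilon=\rho^2/5$,
\begin{equation}\label{eq:Z}
Z_\theta(p)=-\varepsilon\,T_p\nabla W_\theta(y)\qquad(p\in\Delta^\circ).
\end{equation}
We extend $Z_\theta$ to $\R^L_{++}$ by homogeneity of degree zero. It is smooth in
$(p,\theta)$ and $2\pi$-periodic in $\theta$, and it satisfies Walras' law by \eqref{eq:T}.

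\begin{proposition}[Equilibria of the formal field]\label{prop:formal}
The zeros of $Z_\theta$ in $\Delta^\circ$ are exactly
\[
p_+(\theta)=\rho(\one+n_\theta),\qquad p_-(\theta)=\rho(\one-n_\theta),\qquad p_0=\rho\one .
\]
They are regular, with indices $+1,+1,-1$, and their relative prices lie in the interior of
$K_L=[\frac1{10},10]^{L-1}$. The restricted covering over $K_L$ is the disjoint union of the
constant sheet $p_0$ and a connected double cover. Its monodromy exchanges $p_+$ and $p_-$.
\end{proposition}

\begin{proof}
\emph{Zeros.} Write $n=n_\theta$. The field vanishes exactly where
\begin{equation}\label{eq:gradW}
\nabla W_\theta(y)=(\rho^2+|y|^2)\,y-2\rho^2(n\cdot y)\,n
\end{equation}
does. This forces $y=tn$ with $t(t^2-\rho^2)=0$, which gives the three stated prices. Every
coordinate of $n$ has absolute value at most $\sqrt{2/3}<9/11$. Hence these prices are
strictly positive, and the ratio of any two coordinates of one of them is less than $10$.

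\emph{Indices.} On $H$ we have
$D^2W_\theta=(\rho^2+|y|^2)I+2yy^\top-2\rho^2nn^\top$, so that
\[
D^2W_\theta(\pm\rho n)=2\rho^2I,\qquad D^2W_\theta(0)=\rho^2(I-2nn^\top).
\]
The first determinant is positive. The second is negative, because $I-2nn^\top$ is a
reflection. To pass to relative prices, write $p=(r,1)/s$ with $s=1+\sum_jr_j$. The
derivative $J\colon\R^{L-1}\to H$ of $r\mapsto p$ is an isomorphism with columns
$(\e_j-p)/s$. Taking $q=\e_j$ in \eqref{eq:T} gives
$F_\theta=-\varepsilon s\,J^\top\nabla W_\theta$. At a zero, therefore,
\[
-DF_\theta=\varepsilon s\,J^\top(D^2W_\theta)\,J ,
\]
and this determinant has the sign of $\det D^2W_\theta$.

\emph{Monodromy.} The branch $p_0$ is constant, while $p_+(\theta+2\pi)=p_-(\theta)$. Thus
the other two branches join into a single circle, parameterized by $\theta\in\R/4\pi\Z$,
which covers $S^1$ twice.
\end{proof}

\begin{remark}[Relation with the planar model of Loi and Matta]\label{rem:planar}
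For $L=3$, identify $H$ with $\C$ through $b_1,b_2$. Then \eqref{eq:gradW} reads
$(z^2-\rho^2e^{i\theta})\bar z$. The model of \cite{lm26} is $(z^2-S)(\bar z-c)$ with $c>0$.
Placing the fixed zero at $c=0$, midway between the other two, makes the map a gradient and
makes its dependence on the parameter a rotation.
\end{remark}

\section{From price indices to consumers}\label{sec:consumers}

We specify a consumer by a price index $h$, the cost of one unit of utility. The following
lemma gives the utility function and the demand. The constant index $h=1$ corresponds to the
Leontief utility $\min_jx_j$.

\begin{lemma}[Demand generated by a concave price index]\label{lem:demand}
Let $h\colon\Delta^\circ\to(0,\infty)$ be bounded, concave, and $C^1$. Then
\begin{equation}\label{eq:U}
U_h(x)=\inf_{q\in\Delta^\circ}\frac{q\cdot x}{h(q)}\qquad(x\in\R^L_+)
\end{equation}
is continuous, monotone, concave, and homogeneous of degree one. At prices
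$p\in\Delta^\circ$ and wealth $m>0$, its unique maximizer on the budget set is $m\,\xi_h(p)$,
where
\begin{equation}\label{eq:demand}
\xi_h(p)=\one+T_p\nabla\log h(p).
\end{equation}
\end{lemma}

\begin{proof}
As an infimum of nonnegative linear functions, $U_h$ is concave, homogeneous, nondecreasing,
and upper semicontinuous. If $x^k\to x$ and $0<t<1$, then $x^k\ge tx$ for large $k$, so
$\liminf U_h(x^k)\ge tU_h(x)$. Hence $U_h$ is continuous. It is monotone because
$U_h(x+t\one)\ge U_h(x)+t/\sup h$ for $t>0$.

Write $\xi=\xi_h(p)$. By \eqref{eq:T} and the concavity of $h$,
\[
q\cdot\xi=1+\frac{(q-p)\cdot\nabla h(p)}{h(p)}\ \ge\ \frac{h(q)}{h(p)}>0
\qquad(q\in\Delta^\circ),
\]
with equality at $q=p$. Letting $q$ tend to the vertices shows that $\xi\ge0$. Thus $m\xi$
is a consumption bundle that costs $m$ and has utility $m/h(p)$. It is optimal, since every
affordable $x$ satisfies $U_h(x)\le p\cdot x/h(p)\le m/h(p)$.

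If $x$ is any optimal bundle, both inequalities are equalities. The function
$q\mapsto q\cdot x-m\,h(q)/h(p)$ is then nonnegative on $\Delta^\circ$ and vanishes at $p$,
so its derivative vanishes at $p$. This gives
$q\cdot x=m+m(q-p)\cdot\nabla\log h(p)=q\cdot m\xi$ for all $q\in\Delta^\circ$. Hence
$x=m\xi$.
\end{proof}

With one unit of each good, the term $\one$ in \eqref{eq:demand} exactly absorbs the supply.

\begin{corollary}[Aggregation]\label{cor:aggregate}
Let consumer $i$ have utility $U_{h_i}$ and endowment $\omega^i\gg0$, with
$\sum_i\omega^i=\one$. At $p\in\Delta^\circ$ the wealths $m_i=p\cdot\omega^i$ sum to one,
and aggregate excess demand is
\[
T_p\sum_im_i\nabla\log h_i(p).
\]
\end{corollary}

\begin{proof}
We have $\sum_im_i=p\cdot\one=1$. Sum the demands $m_i\xi_{h_i}(p)$ and subtract $\one$.
\end{proof}

\section{The endowment loop and the preference loop}\label{sec:main}

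We can now state the result. Since $3\le2L+2$ and $4\le2L$, it contains every assertion of
\cite[Theorem~8.1]{lm26}.

\begin{theorem}[Real monodromy with three and four consumers]\label{thm:main}
For every $L\ge3$ there are two continuous families $\eco^{\mathrm{end}}_\theta$ and
$\eco^{\mathrm{pref}}_\theta$, $\theta\in S^1$, of exchange economies with $L$ goods such
that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\eco^{\mathrm{end}}_\theta$ has three consumers, whose preferences are fixed and
whose endowments vary with constant sum;
\item $\eco^{\mathrm{pref}}_\theta$ has four consumers, whose endowments are fixed, and only
the fourth consumer's preference varies;
\item for each $\theta$, the two aggregate excess demands agree at every $p\gg0$;
\item each economy has exactly three equilibrium prices, all regular and interior to
$K_L=[\frac1{10},10]^{L-1}$, with indices $+1,+1,-1$, and the restricted covering is the
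disjoint union of a fixed sheet and a connected double cover;
\item the monodromy transposes the two prices of index $+1$ and leaves the price of index
$-1$ in place;
\item all utilities and endowments at $\theta=2\pi$ equal those at $\theta=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $i=1,2,3$, let $a_i=\e_i-\frac13(\e_1+\e_2+\e_3)$. This is the orthogonal projection of
$\e_i$ on the plane spanned by $b_1,b_2$, and the other unit vectors project to zero.
Writing $n=n_\theta$ and $d=d_\theta$, we therefore have
\begin{equation}\label{eq:frame}
\sum_{i=1}^3a_i=0,\qquad
\sum_{i=1}^3(a_i\cdot v)\,a_i=(n\cdot v)\,n+(d\cdot v)\,d\qquad(v\in\R^L),
\end{equation}
because both sides of the second identity equal the projection of $v$.

\emph{Preferences.} Consumer $i$ has utility $U_{h_i}$ with $h_i=\exp(\varepsilon g_i)$,
where $\varepsilon=\rho^2/5$ and
\begin{equation}\label{eq:g}
g_i(y)=a_i\cdot y-V(y)\quad(i=1,2,3),\qquad g_4(y)=-4\rho^2(d\cdot y)^2-V(y).
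\end{equation}
On $\Delta$ we have $|\nabla V|=(\rho^2+|y|^2)|y|\le10/9$ and $D^2V\succeq\rho^2I$. Since
$|a_i|=\sqrt{2/3}$ and $8\rho^2$ are both at most $8/9$, each of the four functions
satisfies $|\nabla g_i|\le2$ and $D^2g_i\preceq-\rho^2I$. Consequently
\begin{equation}\label{eq:concave}
D^2h_i=\varepsilon h_i\bigl(D^2g_i+\varepsilon\nabla g_i\nabla g_i^\top\bigr)
\preceq\varepsilon h_i\,(4\varepsilon-\rho^2)\,I\prec0,
\end{equation}
and Lemma~\ref{lem:demand} applies to all four consumers.

\emph{Endowments.} The first family consists of consumers $1,2,3$ and the second of all four,
with
\begin{align*}
\eco^{\mathrm{end}}_\theta:&\qquad
\omega^i=\tfrac13\one+2\rho^2(a_i\cdot n)\,n\quad(i=1,2,3),\\
\eco^{\mathrm{pref}}_\theta:&\qquad
\omega^i=\tfrac14\one+2\rho^2a_i\quad(i=1,2,3),\qquad\omega^4=\tfrac14\one .
\end{align*}
All endowments are strictly positive, because $2\rho^2\le2/9<1/4$. In each family they sum
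to $\one$, by \eqref{eq:frame}.

The parameter enters only through the endowments of the first family and through $h_4$ in
the second. These are even in $n$ and in $d$, hence $2\pi$-periodic. The endowments are
continuous in $\theta$. So is $U_{h_4}$, uniformly on compact sets, because a uniform change
of at most $\delta$ in $\log h$ changes \eqref{eq:U} by a factor between $e^{-\delta}$ and
$e^{\delta}$. This proves continuity together with (a), (b), and (f).

\emph{Excess demand.} In $\eco^{\mathrm{end}}_\theta$ the wealths are
$m_i=\frac13+2\rho^2(a_i\cdot n)(n\cdot y)$. By \eqref{eq:frame},
\[
\sum_{i=1}^3m_i\nabla g_i
=2\rho^2(n\cdot y)\sum_{i=1}^3(a_i\cdot n)\,a_i-\nabla V
=2\rho^2(n\cdot y)\,n-\nabla V=-\nabla W_\theta .
\]
In $\eco^{\mathrm{pref}}_\theta$ they are $m_i=\frac14+2\rho^2a_i\cdot y$ for $i\le3$ and
$m_4=\frac14$. Again by \eqref{eq:frame},
\[
\sum_{i=1}^4m_i\nabla g_i
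=2\rho^2\sum_{i=1}^3(a_i\cdot y)\,a_i-2\rho^2(d\cdot y)\,d-\nabla V
=2\rho^2(n\cdot y)\,n-\nabla V=-\nabla W_\theta .
\]
By Corollary~\ref{cor:aggregate}, both economies have aggregate excess demand $Z_\theta$ at
every strictly positive price. This is (c), and Proposition~\ref{prop:formal} gives (d)
and~(e).
\end{proof}

\begin{remark}[The three-good economy]\label{rem:numbers}
For $L=3$, the endowment loop starts and ends at
\[
\omega^1=\tfrac19(4,2,3),\qquad\omega^2=\tfrac19(2,4,3),\qquad\omega^3=\tfrac19(3,3,3).
\]
With $p_3=1$, the equilibrium prices of this economy are $(1,1,1)$ and
$(1\pm1/\sqrt2,\,1\mp1/\sqrt2,\,1)$. One circuit exchanges the last two.
\end{remark}

\section{Smooth preferences and the number of consumers}\label{sec:smooth}

The proof of Theorem~\ref{thm:main} is complete. We add two complements, set in the narrower
class of preferences used in the theory of regular economies
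\cite{debreu70,debreu72,balasko88}. Call a continuous utility on $\R^L_+$ \emph{smooth} if
it vanishes on the boundary and, on $\R^L_{++}$, it is $C^\infty$, has a strictly positive
gradient, and has a Hessian that is negative definite on the tangent spaces of the
indifference surfaces.

\subsection{Monodromy of the full equilibrium covering}

To obtain smooth utilities, we bend all the price indices down to zero near the boundary of
the simplex. This pushes prices toward the centre and so creates no new equilibria.

\begin{proposition}[Smooth version]\label{prop:smooth}
Theorem~\ref{thm:main} holds with smooth utilities, with the same endowments and the same
equilibrium prices.
\end{proposition}

\begin{proof}
The ball $B=\{p\in\Delta:|y|\le\rho\}$ lies in $\Delta^\circ$. Let
$\gamma(p)=(p_1\cdots p_L)^{1/L}$, fix $0<t_0<\min_B\gamma$, and choose a $C^\infty$,
concave, nondecreasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$ and $\psi=1$ on
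$[t_0,\infty)$. Then $k=\psi\circ\gamma$ is concave and continuous on $\Delta$, positive and
$C^\infty$ on $\Delta^\circ$, zero on the boundary, and equal to its maximum $1$ near $B$.
Replace each price index $h$ by $f=\sqrt{hk}$. Along any line in $\Delta^\circ$,
\[
\frac{f''}{f}=\frac12\Bigl(\frac{h''}{h}+\frac{k''}{k}\Bigr)
-\frac14\Bigl(\frac{h'}{h}-\frac{k'}{k}\Bigr)^2<0
\]
by \eqref{eq:concave}, so Lemma~\ref{lem:demand} applies to $f$. Continuity and periodicity
in $\theta$ follow as before.

\emph{Equilibria.} By Corollary~\ref{cor:aggregate}, both families now have excess demand
$\frac12T_p(\nabla\log k-\varepsilon\nabla W_\theta)$. Near $B$ this is $\frac12Z_\theta$.
Outside $B$ it does not vanish, because \eqref{eq:gradW} and the concavity of $k$ give
\[
y\cdot\nabla W_\theta\ge|y|^2(|y|^2-\rho^2)>0,\qquad
y\cdot\nabla k(p)\le k(p)-k(p_0)\le0 .
\]
Thus the equilibria and their indices are unchanged.

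\emph{Smoothness.} Write $U=U_f$. If $x_j=0$, test \eqref{eq:U} at $q=(1-t)\e_j+tp_0$. There
$q\cdot x=t\,p_0\cdot x$ and $k(q)\ge t$, so letting $t\to0$ gives $U(x)=0$.

If $x\gg0$, the ratio $q\cdot x/f(q)$ tends to infinity at the boundary, so its infimum is
attained and positive. A pair $(q,u)\in\Delta^\circ\times(0,\infty)$ consists of a minimizer
and the minimum exactly when the strictly convex function $q\mapsto q\cdot x-uf(q)$ has zero
gradient and zero value at $q$. In particular the minimizer $q(x)$ is unique. The Jacobian
of these equations in $(q,u)$ is block triangular, with invertible diagonal blocks $-uD^2f$
and $-f$. By the implicit function theorem, $q(x)$ and $U(x)$ are $C^\infty$, and the
envelope theorem gives $\nabla U(x)=q(x)/f(q(x))\gg0$.

Finally, let $v$ satisfy $q(x)\cdot v=0$ and $v^\top D^2U(x)\,v=0$. Concavity gives
$D^2U(x)\,v=0$, hence $Dq(x)\,v=0$, since $q=\nabla U/(\one\cdot\nabla U)$. The bundle $x$
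is optimal at prices $q(x)$ and wealth $q(x)\cdot x$, so
$x=(q(x)\cdot x)\,\xi_f(q(x))$ by Lemma~\ref{lem:demand}. Differentiating this identity in
the direction $v$ yields $v=0$.
\end{proof}

For these three fixed smooth preferences, the endowment loop lies entirely in the set of
regular economies with resources $\one$, and the covering of Theorem~\ref{thm:main} contains
every equilibrium above it. The natural projection of the equilibrium manifold therefore has
nontrivial monodromy over the regular economies. This settles both questions of
\cite[Remark~8.6]{lm26}.

\subsection{Why two consumers are not enough}

Loi and Matta exclude monodromy with two goods by ranking equilibria according to their
relative price \cite[Section~10]{lm26}. Their argument also applies to two consumers, once
equilibria are ranked by utility.

\begin{proposition}[Two-consumer impossibility]\label{prop:two}
For a continuous loop of two-consumer economies with smooth utilities and strictly positive
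endowments, every restricted covering has trivial monodromy.
\end{proposition}

\begin{proof}
Equilibrium bundles are strictly positive, since they are at least as good as the
endowments. Suppose that two equilibria of one economy give consumer $1$ the same utility.
Both are Pareto optimal, so they also give consumer $2$ the same utility. The allocations
then coincide, for otherwise their midpoint would be better for both consumers, by strict
quasiconcavity on $\R^L_{++}$. The prices coincide as well, being proportional to the
gradient of the first utility at the common bundle.

Consumer $1$'s utility thus takes distinct values on each fibre. It is continuous along each
branch by the maximum theorem, so continuation preserves the ranking. An order-preserving
permutation of a finite set is the identity.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Real monodromy of equilibrium prices can be verified by direct calculation. Three consumers
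with nearly Leontief preferences generate an excess demand governed by a double well. A
closed redistribution of their endowments turns the well through half a revolution and
exchanges its two minima, and a fourth consumer with a rotating preference reproduces the
same experiment with fixed endowments. The construction is the same for all $L\ge3$,
determines every equilibrium price, and uses the smallest number of consumers possible under
smooth preferences.

\end{document}
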